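# Chaotic dynamics of the three-dimensional Leslie–Gower competition model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three species suffice for chaos in the Leslie–Gower competition model. For arbitrary positive growth rates, the model has a horseshoe on its carrying simplex for an open set of competition matrices. Among the 33 equivalence classes of the model, such open sets occur in classes 26 and 27, and in each of classes 26–31 unless the three growth rates coincide. In class 26 there are moreover strange attractors for a non-null set of matrices, and infinitely many attracting periodic orbits for a residual subset of an open set of matrices. All these phenomena occur arbitrarily close to neutral competition. The proof rests on relaxation oscillations whose fast part depends on the phase of the discrete time. In a boundary regime this dependence is given by a Weierstrass elliptic function.

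## 1. Statement of results

### 1.1. Introduction

The competition model of Leslie and Gower [14] is the map $T=T_A$ of $\mathbb R^n_+$ given by

$$
T_i(x)=\frac{(1+r_i)\,x_i}{1+r_i\sum_{j=1}^n a_{ij}x_j},\qquad i=1,\dots,n, \tag{1.1}
$$

where the growth rates $r_i$ and the entries of $A=(a_{ij})$ are positive. It is a standard discrete-time counterpart of the competitive Lotka–Volterra system. Unlike the Ricker model, it has no overcompensation, and for all parameters its nonzero orbits approach an invariant hypersurface, the carrying simplex [13].

For two species every orbit converges to a fixed point [2]. For three species, Jiang and Niu [13] divided the maps (1.1) into 33 stable classes according to their boundary dynamics, in parallel with Zeeman's classification of Lotka–Volterra flows [23]. All orbits converge in classes 1–25 [9, 13, 15]. Invariant closed curves arise in each of classes 26–31 [13], and there is numerical evidence that two of them can coexist [9]. For four species, Gyllenberg, Jiang and Niu [8] found chaotic attractors numerically.

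This leaves the following question: *is the least number of species for chaos in (1.1) three or four?* Three competitors cannot be chaotic in continuous time, because the Poincaré–Bendixson theorem applies on the carrying simplex [10]. That obstruction disappears for maps, and with free choice of the growth functions one can prescribe complicated dynamics. The model (1.1), however, has only finitely many parameters, and we know of no previous example of chaos in it with $n=3$. We show that the answer is three, whatever the growth rates.

### 1.2. Precise statement of results

Let $n=3$, and let $J$ be the matrix with all entries equal to $1$, which describes neutral competition. We use the following terms, always for subsets of $\operatorname{Int}\mathbb R^3_+$.

- A *horseshoe* is a compact hyperbolic set of an iterate of $T$, on which that iterate is conjugate to the full shift on two symbols.
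- A *sink* is a hyperbolic attracting periodic orbit.
- A *strange attractor* is an infinite compact invariant set whose basin has nonempty interior, and which contains a dense forward orbit with a positive Lyapunov exponent.

**Theorem 1.1 (Horseshoes in classes 26–31).** *Let $r_1,r_2,r_3>0$, and let $\mathcal U$ be a neighborhood of $J$.*

1. *Each of classes 26 and 27 contains a nonempty open set of matrices $A\in\mathcal U$ for which $T_A$ has a horseshoe.*
2. *If $r_1,r_2,r_3$ are not all equal, the same holds for each of classes 26–31.*

In particular, these maps have positive topological entropy. Classes 29 and 31 are permanent [9, Proposition 5.1], so chaos also occurs in permanent communities. The next theorem shows that chaos can be attracting.

**Theorem 1.2 (Strange attractors and infinitely many sinks).** *Let $r_1,r_2,r_3>0$, and let $\mathcal U$ be a neighborhood of $J$.*

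1. *The matrices $A\in\mathcal U$ of class 26 for which $T_A$ has a strange attractor do not form a Lebesgue null set.*
2. *There is a nonempty open set of matrices $A\in\mathcal U$ of class 26 such that $T_A$ has infinitely many sinks for all $A$ in a residual subset of it.*

Both theorems are proved in Section 3. We make species 2 and 3 nearly neutral with respect to each other, so that slow replacement of one by the other alternates with fast outbreaks of species 1. The slow stage obeys the classical entry–exit relation; see [4, 12] for flows and [5] for delayed loss of stability in maps. For a map, the composition left by an outbreak depends on its phase, and the long slow stage amplifies this dependence. The amplification is akin to the shear mechanism of Wang and Young [22]. To show that the dependence is really present, we sum a series along a heteroclinic orbit by locating its complex poles, a device used in Melnikov theory by Delshams and Ramírez-Ros [3].

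## 2. Preliminaries

Put $k_i=r_i/(1+r_i)\in(0,1)$ and $p=x_1+x_2+x_3-1$. Then

$$
T_i(x)=x_i/L_i(x),\qquad L_i(x)=1+k_i\big((Ax)_i-1\big).
$$

Let $\Delta=\{x\in\mathbb R^3_+:p=0\}$, with vertices $E_1,E_2,E_3$, and let $\mathbf 1=(1,1,1)^\top$. "Smooth" means $C^\ell$ with $\ell$ large and fixed; each construction below loses a number of derivatives independent of $A$. The symbol $O(w)$, for a coordinate $w$, denotes $w$ times a smooth function. Convergence and exponential smallness of functions include their derivatives.

Species $i$ invades species $j$ if $a_{ij}<a_{jj}$. A pair of species is *coexisting* if each invades the other, and *bistable* if neither does.

**Lemma 2.1 ([13]).** *Suppose that $a_{ij}\ne a_{jj}$ for $i\neq j$, that $\det A>0$, and that $Ax=\mathbf 1$ has a positive solution. Then $T$ belongs to one of the open classes 26–33, as follows.*

| Class | 26 | 27 | 28 | 29 | 30 | 31 | 32 | 33 |
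|---|---|---|---|---|---|---|---|---|
| Coexisting pairs | 1 | 0 | 0 | 1 | 0 | 2 | 0 | 3 |
| Bistable pairs | 1 | 0 | 1 | 0 | 2 | 0 | 3 | 0 |

This is read off from the inequalities defining the classes. The same inequalities, and the sign of $\det A$ in each class with a positive fixed point, are listed in [18, Lemma 2.5 and Appendix].

**Lemma 2.2.** *For $A$ in a neighborhood $\mathcal N$ of $J$, there is an invariant, normally attracting radial graph $\Sigma=\Sigma_A$ over $\Delta$. It is smooth jointly in the point and in $A$, and $\Sigma_J=\Delta$. The restriction $F=T|_\Sigma$ is a diffeomorphism, and $\Sigma$ contains every orbit in $\mathbb R_+^3$ that stays near $\Delta$ for all negative times.*

*Proof.* For $A=J$, the plane $p=0$ consists of fixed points. Its normal multiplier on $\Delta$ is $1-\sum k_ix_i\in(0,1)$, so it is $\ell$-normally hyperbolic there for every $\ell$. Cut off $A-J$ outside a neighborhood of $\Delta$ and apply the persistence theorem [11], with $A$ as an additional variable. The part of the resulting surface over $\Delta$ is invariant because $T$ preserves the signs of the coordinates. ∎

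The surface $\Sigma$ is the carrying simplex. As it is normally attracting, horseshoes, sinks and strange attractors of $F$ are such for $T$.

We need two known normal forms, due to Takens [21] and to Gonchenko, Shilnikov and Turaev [7]. We include proofs to make clear that the loss of derivatives does not depend on the eigenvalues.

**Lemma 2.3.** (i) *Let $F(w,y)=(we^{f(w,y)},\phi(y)+O(w))$ be smooth near $(0,y_0)\in\mathbb R\times\mathbb R^m$. Suppose that $\phi(y_0)=y_0$, that $D\phi(y_0)$ is unipotent, and that $f(0,y_0)\ne0$. Then there are smooth local coordinates $W=we^{O(w)}$, $\zeta=y+O(w)$ in which*

$$F(W,\zeta)=(We^{f(0,\zeta)},\phi(\zeta)).$$

*Components of $y$ that are preserved by $F$ are left unchanged.*

(ii) *Near a planar saddle with eigenvalues $0<\Lambda_s<1<\Lambda_u$, there are smooth coordinates in which*

$$F(X,Y)=(\Lambda_sXe^{O(XY)},\Lambda_uYe^{O(XY)}).$$

*Along orbit segments of length $n$ in this chart with $X,Y>0$, the map $F^n$, written in $(\log X,\log Y)$, is exponentially close in $n$ to translation by $(n\log\Lambda_s,n\log\Lambda_u)$.*

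*Proof.* (i) Passing to $F^{-1}$ if necessary, assume $f(0,y_0)<0$. After a linear change of variables and a cutoff, we may suppose that $F$ is defined for $|w|\le1$ and all $y$, has bounded derivatives, and satisfies

$$f\le \tfrac12f(0,y_0),\qquad \|DF\|,\ \|D\phi^{-1}\|\le e^\delta,$$

with $\delta>0$ as small as we wish. By the chain rule, the derivatives of $F^n=(w_n,y_n)$ and of $\phi^{-n}$ are $O(e^{C\delta n})$, with $C$ depending only on $\ell$. Hence $w_n/w=\exp\sum_{j<n}f\circ F^j$ is exponentially small, at a rate bounded away from zero as $\delta\to0$. Set

$$
\zeta=\lim_{n\to\infty}\phi^{-n}(y_n),\qquad W=w\exp\sum_{n\ge0}\big[f(w_n,y_n)-f(0,\zeta(w_n,y_n))\big].
$$

The increments of the sequence and the terms of the series are $w_n$ times functions with derivatives $O(e^{C'\delta n})$. Both therefore converge, and they give the required conjugacy.

(ii) Straighten the separatrices and linearize $F$ on them. Then $F=(\Lambda_sXe^{f_1},\Lambda_uYe^{f_2})$ with $f_1(X,0)=f_2(0,Y)=0$. Multiplying $X$ by $\exp(-\sum_{j\ge1}f_1(0,\Lambda_u^{-j}Y))$ and $Y$ by $\exp\sum_{j\ge0}f_2(\Lambda_s^jX,0)$ gives the normal form. On a segment of length $n$, every product $X_jY_j$ is exponentially small in $n$. The last assertion follows by composing the $n$ steps in logarithmic coordinates. ∎

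Finally, we recall the results on Hénon-like families that we shall use. Part (i) is due to Mora and Viana [16], extending Benedicks and Carleson [1]. Part (ii) follows from the generic homoclinic tangencies in these families [19, Chapter 6] and the theorem of Newhouse and Robinson [17, 20].

**Lemma 2.4.** *There is $\mathsf b_*>0$ with the following property. Let $0<|\mathsf b|<\mathsf b_*$. Suppose that a one-parameter family of planar embeddings is sufficiently $C^\ell$-close, on a large fixed compact set of $(\nu,X,Y)$, to*

$$
(X,Y)\mapsto(\nu-X^2-\mathsf bY,\ X). \tag{2.1}
$$

*Then* (i) *it has a strange attractor for a set of $\nu$ of positive measure, and* (ii) *it has infinitely many sinks for a residual subset of some interval of $\nu$.*

## 3. The chaotic dynamics

### 3.1. A neutral pair and its landing function

For $\mu=(a,b,c,d)$ in the convex cone $\mathcal C=\{a>0,\ b>0,\ c+d>0\}$, put $\theta_2^*=b/(a+b)$ and $\theta_3^*=a/(a+b)$. We consider

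$$
A=J+\begin{pmatrix}0&a&-b\\-c&0&\varepsilon\gamma\\ d&-\varepsilon\beta&0\end{pmatrix},\qquad \beta=1+\sigma\theta_3^*,\quad \gamma=1-\sigma\theta_2^*, \tag{3.1}
$$

where $\mu$ and $\varepsilon$ are so small that $A\in\mathcal N$.

At $\varepsilon=0$ we have $\det A=(a+b)(c+d)>0$, and $Ax=\mathbf 1$ has the solution $(0,\theta_2^*,\theta_3^*)$. For general $\varepsilon$, the last two equations give $(c+d)x_1=\varepsilon(\beta x_2+\gamma x_3)$. Since $\beta\theta_2^*+\gamma\theta_3^*=1$, Lemma 2.1 applies for small $\varepsilon>0$ if $cd\beta\gamma\ne0$. The pairs are classified as follows:

$$
\begin{aligned}
&\{1,2\}\text{ is never coexisting, and is bistable iff }c<0;\\
&\{1,3\}\text{ is never bistable, and is coexisting iff }d<0;\\
&\{2,3\}\text{ is coexisting iff }\gamma<0,\text{ and bistable iff }\beta<0.
\end{aligned} \tag{3.2}
$$

Introduce

$$
w=x_1,\qquad z=k_3^{-1}\log x_3-k_2^{-1}\log x_2 .
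$$

Let $\theta(z)=(0,\theta_2(z),\theta_3(z))$ be the point of the open segment $E_2E_3$ with coordinate $z$. Then

$$\theta_3'=\frac{k_2k_3\theta_2\theta_3}{k_2\theta_2+k_3\theta_3}>0.$$

For $\varepsilon=0$, every $\theta(z)$ is fixed, with eigenvalues $1$, $1-k_2\theta_2-k_3\theta_3$ and $e^{g(z)}$, where

$$
g(z)=-\log\big(1+k_1(a\theta_2(z)-b\theta_3(z))\big).
$$

The function $g$ is increasing and vanishes at the point $z_*$ with $\theta(z_*)=(0,\theta_2^*,\theta_3^*)$.

Near compact parts of this segment, $(w,z)$ are coordinates on $\Sigma$. The increment of $z$ is $k_2^{-1}\log L_2-k_3^{-1}\log L_3$, and $p=O(\varepsilon)$ on the edge $w=0$. Consequently

$$
F(w,z)=\big(we^{g_\varepsilon(z)+O(w)},\ z+\varepsilon q_\varepsilon(z)+O(w)\big), \tag{3.3}
$$

where $g_0=g$ and

$$
q_0=q:=\beta\theta_2+\gamma\theta_3=1+\sigma(\theta_3^*-\theta_3(z)).
$$

For $Z<z_*<z$, define

$$
\mathcal I(Z,z,\sigma)=\int_Z^z\frac{g(\zeta)}{q(\zeta)}\,d\zeta
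$$

on the bounded open interval of those $\sigma$ for which $q>0$ on $[Z,z]$. We have $\partial_\sigma\mathcal I=\int g(\theta_3-\theta_3^*)q^{-2}>0$, and $\mathcal I$ diverges to $-\infty$ and $+\infty$ at the two ends of this interval. Hence $\mathcal I$ has a unique zero $\bar\sigma(Z,z)$, which depends continuously on $(Z,z,\mu)$.

Now let $\varepsilon=0$ and $z>z_*$. The unstable curve of $\theta(z)$ has a unique parametrization $\Upsilon_z$ with

$$T\Upsilon_z(s)=\Upsilon_z(e^{g(z)}s),\qquad x_1(\Upsilon_z(s))=s+O(s^2).$$

Suppose that the orbit $(w_n,z_n)$ of $\Upsilon_z(e^u)$ converges to a point $\theta(Z)$ with $-\infty<Z<z_*$. We then call $Z=Z(u,z)$ the *landing point* at *phase* $u$, and put

$$
S(u,z)=(\Phi,Z),\qquad \Phi=\lim_{n\to\infty}\big(\log w_n-ng(Z)\big).
$$

By Lemma 2.3(i), $S$ is a smooth local diffeomorphism on an open set. Both $Z$ and $\det DS$ are periodic in $u$ with period $g(z)$.

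**Lemma 3.1.** *The function $Z$ is real analytic in $(u,z,\mu)$.*

*Proof.* We work with the rational map $T$ itself. If $\mathbf v$ is the unstable eigenvector with first component $1$ and $\Lambda=e^{g(z)}$, then

$$\Upsilon_z(s)=\lim_{n\to\infty} T^n(\theta(z)+\Lambda^{-n}s\mathbf v).$$

The convergence is geometric on a complex neighborhood of $s=0$ and of the given parameters. Iteration extends analyticity to all $s>0$. Near $\theta(Z)$, the complex line $\{x_1=p=0\}$ consists of fixed points, and the two normal eigenvalues lie in the unit disc. Thus $\lim T^n$ is a uniform limit of holomorphic functions of the point and of $\mu$. ∎

The same arguments apply at the endpoints $E_2,E_3$, and to any analytic family of fixed points with one simple eigenvalue greater than $1$ and the others in the closed unit disc.

### 3.2. The return map

Suppose that $Z_0=Z(u_0,z_0)$ is defined. Put $\sigma_0=\bar\sigma(Z_0,z_0)$ and

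$$
\mathcal D=|\det DS(u_0,z_0)|\,\frac{q(z_0)}{q(Z_0)}\bigg|_{\sigma=\sigma_0}. \tag{3.4}
$$

**Proposition 3.2.** (i) *If $Z_u(u_0,z_0)\ne0$, then $F$ has a horseshoe for $\sigma=\sigma_0$ and arbitrarily small $\varepsilon>0$.*

(ii) *Suppose that $Z_u=0\ne Z_{uu}$ at $(u_0,z_0)$. Then there are regular parameter curves in $\{\varepsilon>0\}$, shrinking to $(\varepsilon,\sigma)=(0,\sigma_0)$, along which rescaled iterates of $F$ converge to the family (2.1) with $|\mathsf b|=\mathcal D$.*

*Proof.* **Step 1: the slow passage.** For $\sigma$ near $\sigma_0$, define $Z_\sigma$ by $\mathcal I(Z_\sigma,z_0,\sigma)=0$. Since $\mathcal I_Z>0$ and $\mathcal I_\sigma>0$, we have $dZ_\sigma/d\sigma<0$. Set

$$
\tau=\tau(\sigma)=\int_{Z_\sigma}^{z_0}\frac{d\zeta}{q(\zeta)},\qquad \varepsilon=\frac{\tau}{m},
$$

where $m$ is a large integer. All the following estimates include derivatives in $\sigma$.

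Apply Lemma 2.3(i) with $y=(z,\varepsilon,\sigma)$, and put $u=\log W$. This gives charts $h_-$ near $\theta(z_0)$ and $h_+$ near $\theta(Z_0)$ in which $F$ equals

$$
N(u,\zeta)=\big(u+g_\varepsilon(\zeta),\ \zeta+\varepsilon q_\varepsilon(\zeta)\big).
$$

At $\varepsilon=0$ we have $h_-^{-1}(u,\zeta)=\Upsilon_\zeta(e^u)$. Let $u_1=u_0-g(z_0)$. By periodicity, we may take $u_0$ so negative that $[u_1-2,u_0+2]\times\{z_0\}$ lies in the chart $h_-$. For a fixed large $n$, the map

$$
S_\varepsilon=(\Phi_\varepsilon,Z_\varepsilon)=h_+F^nh_-^{-1}
$$

is defined near $(u_0,z_0)$ and $(u_1,z_0)$. It tends to $(\Phi_0,Z)=(\Phi+ng(Z),Z)$, whose Jacobian is $\det DS$.

Convergence of Euler's method gives

$$
N^m(u,\zeta)=(u+mH_m(\zeta),\phi_m(\zeta)),\qquad \phi_m\to\phi,\qquad H_m\to H=\frac1\tau\int_\zeta^{\phi(\zeta)}\frac gq ,
$$

where $\phi$ is the time-$\tau$ map of $\dot\zeta=q(\zeta)$. Thus

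$$
H(Z_\sigma)=0,\quad \phi(Z_\sigma)=z_0,\quad \phi'=\frac{q\circ\phi}{q},\quad H'=\frac{g\circ\phi-g}{\tau q}>0. \tag{3.5}
$$

We claim that $R=h_-F^{n+m}h_-^{-1}$ is exponentially close in $m$ to $N^mS_\varepsilon$ at all points under consideration whose image under $N^mS_\varepsilon$ has first coordinate in $[u_1-2,u_0+2]$.

At such points $H_m(Z_\varepsilon)=O(1/m)$, so $Z_\varepsilon$ is close to $Z_\sigma$. Along the $N$-orbit, $u/m$ is close to $\tau^{-1}\int_{Z_\sigma}^{\zeta}g/q$, which is negative for $Z_\sigma<\zeta<z_0$. Fix a small $\delta>0$. The first $\lfloor\delta m\rfloor$ steps lie in the chart $h_+$ and the last $\lfloor\delta m\rfloor$ lie in the chart $h_-$; there $F=N$ exactly.

On the remaining part, $u/m$ is bounded above by a negative constant. In the coordinates $(m^{-1}\log w,z)$, the differences $F-N$ and $h_\pm-\mathrm{id}$ are therefore exponentially small on that part, while $N=\mathrm{id}+O(1/m)$ with derivatives. The discrete Gronwall inequality, applied to at most $m$ steps and to their variational equations, proves the claim.

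**Step 2: adapted coordinates.** By (3.5), $\psi_m=\phi_m\circ H_m^{-1}$ is defined near $0$ and converges to a local diffeomorphism $\psi$ with $\psi(0)=z_0$. Replace $\zeta$ by the coordinate $t$ defined through

$$
\zeta=\psi_m\big((u-t)/m\big).
$$

The $t$-coordinate of $N^m(\Phi,Z)$ is exactly $\Phi$. On bounded sets of $(u,t)$, Taylor's formula now gives, up to the exponentially small error of Step 1,

$$
R:\qquad u'=m\Gamma_m(u,\sigma)+V_m(u,t,\sigma),\qquad t'=\Phi_m(u,t,\sigma). \tag{3.6}
$$

Here $\Gamma_m=H_m(Z_\varepsilon(u,\psi_m(0)))$, and

$$
\begin{aligned}
\Gamma_m&\to\Gamma=H(Z(u,z_0)),\qquad \Phi_m\to\Phi_0(u,z_0),\\
V_m&\to V=\Phi_0(u,z_0)+(u-t)\,H'(Z(u,z_0))\,Z_z(u,z_0)\,\psi'(0).
\end{aligned}
$$

**Step 3: proof of (i).** Take $\sigma=\sigma_0$. Then $u_0$ and $u_1$ are simple zeros of $\Gamma$. Choose a rectangle $Q=[u_1-1,u_0+1]\times[-M,M]$ containing the points $(u_j,\Phi_0(u_j,z_0))$ in its interior.

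For $(u',t)\in Q$, divide the first equation in (3.6) by $m$ and solve for $u$ near $u_j$. The relation $R(u,t)=(u',t')$ becomes

$$
(u,t')=\Psi_j(u',t),\qquad j=0,1,
$$

where $\Psi_j$ tends in $C^1$ to the constant $(u_j,\Phi_0(u_j,z_0))$.

For large $m$ and each $(j_i)\in\{0,1\}^{\mathbb Z}$, the contraction principle gives a unique solution in $Q^{\mathbb Z}$ of

$$(u^{(i)},t^{(i+1)})=\Psi_{j_i}(u^{(i+1)},t^{(i)}),\qquad i\in\mathbb Z.$$

These orbits form a compact set on which $R$ is conjugate to the shift. Since $D\Psi_j$ is small, the cones $|\delta u|\ge|\delta t|$ and $|\delta t|\ge|\delta u|$ are invariant and expanded under $DR$ and $DR^{-1}$, respectively. This set is a horseshoe.

**Step 4: proof of (ii).** At $(u_0,\sigma_0)$ we have

$$\Gamma=\Gamma_u=0,\qquad \Gamma_{uu}\ne0,\qquad \Gamma_\sigma=-H'(Z_0)\,\frac{dZ_\sigma}{d\sigma}\ne0.$$

Consider the conditions $u'=u$, $t'=t$, $\partial u'/\partial u=0$. After dividing the first and third by $m$, they converge to the nondegenerate system $\Gamma=0$, $\Phi_0=t$, $\Gamma_u=0$. They therefore have solutions $(\bar u_m,\bar t_m,\bar\sigma_m)$ converging to $(u_0,\Phi_0(u_0,z_0),\sigma_0)$.

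Substitute

$$
u=\bar u_m+X/m,\qquad t=\bar t_m+Y/m,\qquad \sigma=\bar\sigma_m+\nu/m^2 .
$$

By (3.6), the rescaled maps converge on compact sets to

$$
(X,Y)\mapsto\big(\Gamma_\sigma\nu+\tfrac12\Gamma_{uu}X^2+V_tY,\ (\partial_u\Phi_0)X\big).
$$

Since $H'\psi'=\phi'$ and $Z_u=0$, its Jacobian is $-V_t\,\partial_u\Phi_0=\phi'(Z_0)\det DS$. This is nonzero and has modulus $\mathcal D$. A linear rescaling gives (2.1). ∎

### 3.3. Dependence of the landing point on the phase

We now verify the hypotheses of Proposition 3.2 near the boundary of $\Sigma$. Throughout this subsection $\varepsilon=0$. For small $a,b>0$, write $\lambda=1+k_1a$, and parametrize $c,d$ by $\kappa,\xi$ through

$$
\lambda(1-k_2c)=1-\kappa,\qquad d=-b\xi. \tag{3.7}
$$

The fixed point

$$v=\frac{(1,0,\xi)}{1+(1-b)\xi}$$

has a simple unstable eigenvalue $\Lambda_u$, equal to $\lambda/(1-\kappa)$ when $\xi=0$. Let $\Upsilon(s)$ be its linearizing parametrization of the unstable curve, with $x_2=s+O(s^2)$.

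For $\kappa=\xi=0$, substitution shows that $\Upsilon(s)=(1,s,0)/(1+s)$, and along this curve

$$L_1=\lambda L_2=\frac{1+\lambda s}{1+s}.$$

These orbits converge to $E_2$. For small $\kappa,\xi$, the orbit of $\Upsilon(s)$ therefore converges to a point of the line $\{x_1=p=0\}$ near $E_2$. The third coordinate of the limit is $\xi G(s;\kappa,\xi)$, where

$$
G=\frac1{1+(1-b)\xi}\prod_{n\in\mathbb Z}L_3\big(\Upsilon(\Lambda_u^ns)\big)^{-1}.
$$

The product converges uniformly on complex neighborhoods, so $G$ is analytic. At $\xi=0$ it is independent of $b$, and $L_3=1+k_3p$. Hence

$$
\log G(s;\kappa,0)=-\kappa k_3\Pi(s)+O(\kappa^2),\qquad \Pi(s)=\sum_{n\in\mathbb Z}p_1(\lambda^ns), \tag{3.8}
$$

where $p_1(s)=\partial_\kappa\, p(\Upsilon(s))|_{\kappa=\xi=0}$.

**Lemma 3.3.** *There are constants $C_1\ne0$ and $C_2$ such that*

$$\Pi(e^u)=C_1\wp(u-\pi i)+C_2,$$

*where $\wp$ has periods $\log\lambda$ and $2\pi i$. In particular, $s=1$ and $s=\sqrt\lambda$ are nondegenerate critical points of $\Pi$ with distinct critical values.*

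*Proof.* On the face $x_3=0$ we have $L_1=1+k_1(p+ax_2)$ and $L_2=1+k_2(p-cx_1)$. Expanding $x_1L_2+x_2L_1-L_1L_2$ gives

$$
p\circ T=\frac{\kappa x_1x_2+p\,\mathcal L}{L_1L_2},\qquad \mathcal L=(1-k_1)(1-k_2c)x_1+(1-k_2)\lambda x_2-k_1k_2p .
$$

Differentiating along $\Upsilon$ at $\kappa=0$, we obtain

$$
p_1(\lambda s)=\frac{\lambda s+(1+s)\big(1-k_1+(1-k_2)\lambda^2s\big)p_1(s)}{(1+\lambda s)^2}. \tag{3.9}
$$

The function $p_1$ is holomorphic near $0$ and vanishes there. Equation (3.9) continues it meromorphically to $\mathbb C$. It has a pole of order at most two at $-1$, poles of order at most one at $-\lambda,-\lambda^2,\dots$, and no other poles.

As $s\to\infty$, the coefficient of $p_1(s)$ in (3.9) tends to $1-k_2\in(0,1)$, and the remaining term is $O(1/s)$. The series for $\Pi$ thus converges locally uniformly on $\mathbb C\setminus\{0\}$ away from $-\lambda^{\mathbb Z}$. Consequently $\Pi(e^u)$ is elliptic. Its only possible pole modulo periods is at $\pi i$, and the second-order part of that pole comes from $p_1(s)$ alone.

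It remains to show that this part is nonzero. Write $p_1(s)=sP(s)/(1+s)^2$. Then

$$
P(\lambda s)=1+\frac{1-k_1+(1-k_2)\lambda^2s}{\lambda(1+s)}\,P(s).
$$

Iterating toward $s=0$, where the coefficient is $(1-k_1)/\lambda<1$, gives

$$
P(-1)=\sum_{n\ge0}\prod_{j=1}^n\frac{1-k_1-(1-k_2)\lambda^{2-j}}{\lambda(1-\lambda^{-j})}
=\prod_{j\ge0}\frac{1-(1-k_2)\lambda^{-j}}{1-(1-k_1)\lambda^{-j-1}}>0 .
$$

The second equality is the $q$-binomial theorem [6, §1.3],

$$
\sum_{n\ge0}x^n\prod_{j=1}^n\frac{1-\alpha\mathsf q^{j-1}}{1-\mathsf q^j}=\prod_{j\ge0}\frac{1-\alpha x\mathsf q^j}{1-x\mathsf q^j}\qquad(|x|,|\mathsf q|<1),
$$

with $\mathsf q=1/\lambda$, $x=(1-k_1)/\lambda$ and $\alpha x=1-k_2$.

The pole is therefore double, which proves the formula. The last assertion holds because $\wp'$ has simple zeros at the half-periods, where $\wp$ takes distinct values. ∎

**Proposition 3.4.** (i) *Fix small $a,b>0$. For every small $\kappa\ne0$, and then every small $\xi>0$, there is a sequence $(u_n,z_n)$ with $z_n\to\infty$ at which $Z_u=0\ne Z_{uu}$.*

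(ii) *If $k_1\le k_2$, then $\mu$ can be chosen arbitrarily small so that, along such a sequence, the quantities (3.4) tend to zero and $\beta<0<\gamma$ at $\sigma=\bar\sigma(Z(u_n,z_n),z_n)$.*

*Proof.* (i) Choose $s_c\in\{1,\sqrt\lambda\}$. By (3.8) and Lemma 3.3, for small $\kappa\neq0$ and then small $\xi>0$, the function $G$ has a nondegenerate critical point $s_1$ near $s_c$. The same is true of the landing function $Z_v$ of $\Upsilon$, since $\theta_3(Z_v(s))=\xi G(s)$. Put $Z_\infty=Z_v(s_1)<z_*$.

The point $v$ is a saddle on $\Sigma$. In the face $x_2=0$, its derivative is

$$I-\operatorname{diag}(k_1v_1,k_3v_3)\begin{pmatrix}1&1-b\\1-b\xi&1\end{pmatrix}.$$

The subtracted matrix has determinant asymptotic to $k_1k_3b\xi$ and trace tending to $k_1$ as $\xi\to0$. The eigenvalue $\Lambda_s$ tangent to $\Sigma$ therefore satisfies

$$
|\log\Lambda_s|\sim k_3b\xi\qquad(\xi\to0). \tag{3.10}
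$$

The open boundary arc from $E_3$ to $v$ contains no fixed point, and $E_3$ repels along it. It is thus a stable separatrix of $v$.

Take the chart $(X,Y)$ of Lemma 2.3(ii), with $X>0$ on this arc and $Y=s$ on $\Upsilon$. By periodicity of $Z_v$ in $\log s$, we may move $s_1$ into the chart.

Regard $\Upsilon_z(e^u)$ as a function of $(u,\theta_2)$. It extends to $\theta_2=0$ as a local diffeomorphism into $\Sigma$, and there it parametrizes the boundary arc. For $u$ in a suitable interval longer than $g(\infty)$, it has the form

$$
X=X(u,\theta_2)>0,\qquad Y=\theta_2M(u,\theta_2),\qquad X_u\ne0,\quad M>0.
$$

Since $M(u+g(\infty),0)=\Lambda_uM(u,0)$, there is $\bar u$ with $M_u(\bar u,0)\ne0$. Define $z_n\to\infty$ by

$$
\theta_2(z_n)=\Lambda_u^{-n}s_1/M(\bar u,0). \tag{3.11}
$$

By Lemma 2.3(ii), the points $F^n\Upsilon_{z_n}(e^u)$ converge, smoothly for $u$ near $\bar u$, to $(0,s_1M(u,0)/M(\bar u,0))$. Hence

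$$
Z(u,z_n)\to Z_v\big(s_1M(u,0)/M(\bar u,0)\big).
$$

The limit has a nondegenerate critical point at $\bar u$. This proves (i), with $u_n\to\bar u$ and $Z_n:=Z(u_n,z_n)\to Z_\infty$.

(ii) We estimate the factors in (3.4). Since $d\log\theta_2/dz\to-k_2$, the map $(u,z)\mapsto(\log X,\log Y)$ has Jacobian bounded away from zero and infinity at $(u_n,z_n)$. The $n$ steps near the saddle have Jacobian tending to $1$ in logarithmic coordinates. Returning to $(X,Y)$ contributes a factor comparable to $\Lambda_s^n$. The rest of $S$ is a fixed local diffeomorphism near $(0,s_1)$. By (3.11),

$$
\log|\det DS(u_n,z_n)|=-\rho z_n+O(1),\qquad \rho=\frac{k_2|\log\Lambda_s|}{\log\Lambda_u}. \tag{3.12}
$$

The numbers $\bar\sigma(Z_n,z_n)$ are bounded, so $\int_{z_*}^{z_n}g/q\to\infty$. Since $q$ is monotone and $q(z_*)=1$, the equation $\mathcal I=0$ forces $q(Z_n)\to0$. It follows that $q$ converges to a positive multiple of $\theta_3-\theta_3(Z_\infty)$. In particular, for large $n$,

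$$\beta=q(-\infty)<0<q(+\infty)=\gamma,$$

and $q(z_n)$ has a positive limit.

The negative part of $\mathcal I$ diverges logarithmically at $Z_n$, whereas the positive part grows linearly in $z_n$. Equating them gives

$$
\log\frac1{q(Z_n)}\sim\rho'z_n,\qquad \rho'=\frac{g(\infty)\,\theta_3'(Z_\infty)}{|g(Z_\infty)|\,\theta_2(Z_\infty)}. \tag{3.13}
$$

By (3.12) and (3.13), it suffices to arrange $\rho>\rho'$.

Let $G_\kappa$ be the critical value of $G(\cdot;\kappa,0)$ near $s_c$. As $\xi\to0$,

$$\theta_3'(Z_\infty)\sim k_3\xi G_\kappa,\qquad \theta_2(Z_\infty)\to1,\qquad |g(Z_\infty)|\to\log\lambda.$$

Also $g(\infty)=|\log(1-k_1b)|$. Together with (3.10), this yields

$$
\lim_{\xi\to0}\frac{\rho}{\rho'}=\frac{k_2b}{|\log(1-k_1b)|}\cdot\frac{\log\lambda}{G_\kappa\log(\lambda/(1-\kappa))}. \tag{3.14}
$$

The second factor is independent of $b$, and by (3.8) it equals

$$
1+\kappa\Big(k_3\Pi(s_c)-\frac1{\log\lambda}\Big)+O(\kappa^2).
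$$

The two critical values of $\Pi$ are distinct, so we can choose $s_c$ to make the bracket nonzero. Choose a small $\kappa$ of the same sign as the bracket. The second factor in (3.14) then exceeds $1$. The first tends to $k_2/k_1\ge1$ as $b\to0$. Choosing $b$ small, and finally $\xi$ small, gives $\rho>\rho'$. ∎

### 3.4. Continuation and the main theorems

To reach the other classes, we continue the phase dependence analytically from the boundary to small outbreaks near $\theta(z_*)$.

Let $\Omega$ be the set of pairs $(\mu,z)$ for which $Z(u,z)$ is defined for every $u$. It is open by periodicity. Write $\mu=\eta\hat\mu$, where $\hat\mu=(\hat a,\hat b,\hat c,\hat d)$ and $\eta>0$. The point $z_*$ does not depend on $\eta$.

**Lemma 3.5.** *Let $K\subset\mathcal C$ be compact.*

(i) *If $\hat c>0$ on $K$ and $\eta$ is small, then $(\eta\hat\mu,z)\in\Omega$ for all $\hat\mu\in K$ and $z>z_*$.*

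(ii) *For small $\delta>0$, and then small $\eta$, we have $(\eta\hat\mu,z_*+\delta)\in\Omega$ for all $\hat\mu\in K$.*

(iii) *If $\hat a=\hat b=\alpha$ and $\hat c+\hat d=1$, then*

$$
\lim_{\delta\to0}\lim_{\eta\to0}\bar\sigma\big(Z(u,z_*+\delta),z_*+\delta\big)=2\omega,\qquad \omega=\frac{k_1}{k_2k_3}\big(\alpha(k_2-k_3)+k_3\hat d-k_2\hat c\big),
$$

*the inner limit being uniform in $u$.*

*Proof.* On $\Sigma$ we have $p=O(\eta)$ and $p\circ T-p=O(\eta^2)$. Summing the three components of $T(x)-x$ therefore determines $p$ to first order:

$$
p=-\eta\,\frac{x_1\big(k_1(\hat ax_2-\hat bx_3)-k_2\hat cx_2+k_3\hat dx_3\big)}{\sum k_ix_i}+O(\eta^2).
$$

The increments of $w$ and $z$ are smooth on all of $\Sigma$ and vanish when $\eta w=0$. Along an interior orbit we thus have, uniformly,

$$
w_{n+1}-w_n=\eta w_n\big(\hat f(w_n,z_n)+O(\eta)\big),\qquad z_{n+1}-z_n=-\eta w_n\big(\hat c+\hat d+O(\eta)\big). \tag{3.15}
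$$

Here, for the point $x\in\Delta$ with coordinates $(w,z)$,

$$
\hat f=k_1\frac{(k_2x_2+k_3x_3)(\hat bx_3-\hat ax_2)+x_1(k_3\hat dx_3-k_2\hat cx_2)}{\sum k_ix_i}.
$$

In particular $z_n$ decreases. If it has a finite limit $Z$, then $\sum w_n<\infty$ and the orbit converges to $\theta(Z)$. Moreover $Z<z_*$: otherwise $\log(w_{n+1}/w_n)\ge-Cw_n$ for large $n$, which is incompatible with $\sum w_n<\infty$. Hence, to prove that the landing point is defined, it suffices to bound $z_n$ below.

(i) Suppose $z_n\to-\infty$. Then $x_3\to0$. The increment of $k_1^{-1}\log x_1-k_2^{-1}\log x_2$ is

$$-\eta(\hat ax_2-\hat bx_3+\hat cx_1)+O(\eta^2),$$

which is eventually bounded above by a negative constant. So $w_n$ decays geometrically. By (3.15), $z_n$ is bounded, a contradiction.

(ii) Let $\hat w(z)$ solve

$$(\hat c+\hat d)\hat w'=-\hat f(\hat w,z),\qquad \hat w(z_*+\delta)=0.$$

Since $\hat f(0,z_*)=0<\hat f_z(0,z_*)$, this solution is strictly concave near $z_*$ when $\delta$ is small. It is positive on an interval $(\hat Z,z_*+\delta)$, where $\hat Z<z_*$ is a simple zero that tends to $z_*$ as $\delta\to0$.

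By (3.15), every orbit on the unstable curve of $\theta(z_*+\delta)$ is an Euler polygon for the field $(\hat f,-\hat c-\hat d)$. Its time steps are $\eta w_n$, and its error is $O(\eta)$ per unit time. Gronwall's inequality keeps it within $O(\eta)$ of the graph of $\hat w$, up to a fixed distance beyond $\hat Z$. Since $w_n>0$, it cannot pass $\hat Z$ by more than $O(\eta)$. Thus $Z=\hat Z+O(\eta)$, uniformly in $u$.

(iii) We have $g/\eta\to\hat g:=\hat f(0,\cdot)$. The inner limit is therefore the zero in $\sigma$ of the increasing function

$$
\int_{\hat Z}^{z_*+\delta}\frac{\hat g}{q}\,dz=-\int_{\hat Z}^{z_*+\delta}\frac{\hat w}{q}\left(\frac{q'}q+\frac{\hat f(\hat w,z)-\hat g(z)}{\hat w}\right)dz .
$$

Here we used $\hat w'=-\hat f$ and integrated by parts. For fixed $\sigma$, the bracket tends to $-\sigma\theta_3'(z_*)+\hat f_w(0,z_*)$ as $\delta\to0$.

At $(0,z_*)$ we have $x_2=x_3=1/2$, and $\partial x_j/\partial w=-k_j/(k_2+k_3)$ for $j=2,3$. Hence

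$$
\theta_3'(z_*)=\frac{k_2k_3}{2(k_2+k_3)},\qquad \hat f_w(0,z_*)=\frac{k_1\big(\alpha(k_2-k_3)+k_3\hat d-k_2\hat c\big)}{k_2+k_3}=2\omega\,\theta_3'(z_*).
$$

For $\sigma\neq2\omega$ and small $\delta$, the integral therefore has the sign of $\sigma-2\omega$. This proves (iii). ∎

*Proof of Theorem 1.1.* Take $\hat\mu_1=(\alpha,\alpha,\hat c,1-\hat c)$ according to the following table. When the growth rates are not all equal, relabeling the species allows either order of $k_2,k_3$.

| Class | $\hat c$ | $\alpha$ | Labels | Result |
|---|---|---|---|---|
| 26 | large negative | $1$ | any | $\omega>1$ |
| 27 | $k_3/(k_2+k_3)$ | small | any | $-1<\omega<1$ |
| 28 | $1/2$ | large | $k_2<k_3$ | $\omega<-1$ |
| 29 | $1/2$ | large | $k_2>k_3$ | $\omega>1$ |
| 30 | $-1$ | large | $k_2<k_3$ | $\omega<-1$ |
| 31 | $2$ | large | $k_2>k_3$ | $\omega>1$ |

For $\mu=\eta\hat\mu_1$ and $\sigma=2\omega$, we have $\beta=1+\omega$ and $\gamma=1-\omega$. By (3.2) and Lemma 2.1, the signs of $c,d,\beta,\gamma$ then give the indicated class for small $\varepsilon>0$.

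Let $K_0\subset\mathcal C\cap\{\hat c>0\}$ be a closed ball centered at $\hat\mu_0=(1/k_1,1,1/k_2,0)$. Choose $\delta$ small and then $\eta$ small. By Lemma 3.5, $\Omega$ contains the connected set

$$
\{(\eta\hat\mu,z):\hat\mu\in K_0,\ z>z_*\}\ \cup\ \{(\eta\hat\mu,z_*+\delta):\hat\mu\in[\hat\mu_0,\hat\mu_1]\}.
$$

For $a=\eta/k_1$, $b=\eta$ and $\kappa=\xi=0$, formula (3.7) gives $c=\eta/((1+\eta)k_2)$ and $d=0$. This parameter is interior to $\eta K_0$. By Proposition 3.4(i), the function

$$
(\mu,z)\mapsto\int_0^{g(z)}Z_u(u,z)^2\,du
$$

is therefore positive somewhere on the above connected set. It is real analytic by Lemma 3.1, so it is positive on a dense subset of the corresponding component of $\Omega$.

Choose $(\mu,z_0)$ in this subset, close to $(\eta\hat\mu_1,z_*+\delta)$, and choose $u_0$ with $Z_u(u_0,z_0)\neq0$. By Lemma 3.5(iii), $\sigma_0$ is close to $2\omega$. Proposition 3.2(i) now gives a horseshoe for a matrix in $\mathcal U$ of the required class. Both the horseshoe and the class persist under small changes of $A$. ∎

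*Proof of Theorem 1.2.* Label the species so that $k_1\le k_2$, and choose $\mu$ as in Proposition 3.4(ii), so small that (3.1) with $\varepsilon=0$ lies in the interior of $\mathcal U$. Fix $(u_0,z_0)$ so far along the sequence that $\mathcal D<\mathsf b_*$ and $\beta<0<\gamma$. Since $c>0>d$, the matrices (3.1) with $\sigma$ near $\sigma_0$ and small $\varepsilon>0$ lie in class 26.

Proposition 3.2(ii) gives a regular curve of these matrices along which an iterate of $F$ satisfies the hypothesis of Lemma 2.4. That hypothesis is open, and $F$ depends smoothly on $A$. It therefore holds on every curve $\{y\}\times I$ of a box $B\times I$ around the given curve, where $B$ is an eight-dimensional ball.

Each of these curves contains a set of positive measure with strange attractors. Fubini's theorem proves assertion 1.

For assertion 2, let $\mathcal S$ be the set of matrices with infinitely many sinks. Having at least $n$ sinks is an open condition, so $\mathcal S$ is a $G_\delta$ set. For each $y\in B$, the slice of $\mathcal S$ is dense in some interval with rational endpoints. By Baire's theorem, one such interval $I'$ serves for a set of $y$ that is dense in a ball $B'$. Hence $\mathcal S$ is dense, and therefore residual, in $B'\times I'$. ∎

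## 4. Discussion

Since two-species orbits converge [2], Theorems 1.1 and 1.2 show that three is the least number of species for chaos in the Leslie–Gower model. Neither large growth rates nor large differences between competition coefficients are needed. Near $A=J$, the map on the carrying simplex is close to the identity and is approximated by a planar flow. A flow has a constant landing function, so this approximation misses the mechanism behind both theorems.

Several questions remain. Our argument does not decide the dynamics in classes 32 and 33. When the three growth rates coincide, it gives horseshoes only in classes 26 and 27. These are also the only classes with invariant closed curves in the seasonal Lotka–Volterra model with identical rates [18], and it would be interesting to know whether (1.1) has a similar restriction on chaos. Finally, we obtain strange attractors only in class 26, and we give no lower bound on the size of the chaotic parameter sets. Whether strange attractors occur in the permanent classes 29 and 31 is left open.
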